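# Time-Optimal Electric Field Ionization of Deeply Buried Donors in Silicon

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast a uniform electric field can move a donor electron in Si into the ground state at an interface a distance $d$ away. Schemes based on the donor–interface anticrossing take a time exponential in $d$. We treat the three-dimensional single-valley effective mass equation without truncating its spectrum, with a magnetic field normal to the interface and barring accidental level resonances. If the electric force is bounded by $F_m$, the shortest time for transfer with fidelity approaching one is asymptotically $2(m_ld/F_m)^{1/2}$, where $m_l$ is the longitudinal mass. We prove a lower bound for every waveform and construct a waveform that attains it. A slower version takes a time linear in $d$, with fields that vanish as $d^{-1/4}$. Without the magnetic field, the square-root law is unattainable. The results are asymptotic in $d$ and are discussed in relation to A-gate operations.

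## I. Introduction

Several Si quantum computer designs use an A-gate to switch the hyperfine coupling of a P donor by drawing its electron toward an interface [1–3]. The motion must be coherent, and it must end in a known orbital state so that it can be undone. Martins, Capaz and Koiller [4] studied this operation for a uniform field in a tight-binding model. They found a critical field inversely proportional to the donor depth $d$ and an adiabatic switching time near 0.5 ps for $d\approx5$ nm. From about 10 nm on, they found a level crossing that rules out adiabatic ionization.

Effective mass calculations later resolved this crossing into an exponentially small gap $g_{\min}$ and included valley interference and magnetic fields [5–7]. Shaped ramps through the anticrossing remain in use [3,8]. However, even time-optimal driving of a two-level anticrossing needs a time $\pi\hbar/g_{\min}$ [9]. Resonant transfer through an excited level has been proposed for donor pairs [10], but the tunnel coupling of any fixed bound level also decays exponentially.

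Other systems suggest a faster route. A square-root law is known for atoms carried in a movable trap [11], and classical simulations show partial transfer between fixed nuclei by strong kicks [12]. Here the donor is fixed and the only control is one bounded function of time. To our knowledge, no subexponential transfer time with fidelity approaching one has been established in this setting.

Let $\psi_D$ be the ground state at zero electric field, and let $\psi_I$ be the ground state under a final force $F_f$ directed toward the interface. A waveform $F(t)$ with propagator $U$ has fidelity $|\langle\psi_I|U|\psi_D\rangle|^2$. Let $T_{\min}(P)$ be the infimum of the durations of waveforms with $|F|\le F_m$ and fidelity at least $P$. For the model of Sec. II, any fixed magnetic field $B>0$, fixed $0<F_f\le F_m$ and $0<P<1$, we prove

$$
P^{1/4}\le\liminf_{d\to\infty}\frac{T_{\min}(P)}{T_{\rm cl}}\le\limsup_{d\to\infty}\frac{T_{\min}(P)}{T_{\rm cl}}\le1,
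\qquad T_{\rm cl}=2\sqrt{\frac{m_ld}{F_m}}. \tag{1}
$$

Here $T_{\rm cl}$ is the least time in which a classical particle can travel from rest to rest. The transfer is not adiabatic, but it joins the same two states as the adiabatic A-gate.

Section II sets up the model and its stationary states. In Sec. III we launch the electron as a shaped packet, carry it through the crystal and capture it at the interface. Section IV derives the switching times, and Sec. V gives our conclusions.

## II. Effective mass description of a buried donor

### A. Formalism

We set $\hbar=m_l=e^2/\epsilon_{\rm Si}=1$. The donor is at the origin, the Si occupies $z<d$, and $x=d-z$ is the distance to an impenetrable barrier. Both fields lie along $z$. We use the single-valley Hamiltonian of Ref. 5 with a central cell correction and, as in Ref. 4, without image charges. For zero angular momentum about $z$,

$$
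H(F)=\tfrac12p_z^2+h+V(\rho,z)-Fz,\qquad
h=\frac{p_\perp^2}{2m_t}+\frac{m_t\omega_c^2\rho^2}{8}-\frac{\omega_c}{2}. \tag{2}
$$

The Landau Hamiltonian $h$ has simple eigenvalues $0,\omega_c,2\omega_c,\dots$ and Gaussian ground state $\chi(\rho)$. The potential $V$ is smooth, axially symmetric, even in $z$, and equal to $-1/r$ outside a bounded central cell. Waveforms are piecewise continuous.

Let $H_0$ be the bulk Hamiltonian, with no barrier and $F=0$. Its essential spectrum is $[0,\infty)$, and the Coulomb tail binds states of both parities. Let $\phi_1$ be the ground state and $\phi_2$ the lowest odd state ($2p_0$), with energies $E_1<E_2<0$. Both are positive for $z>0$. We assume two nonresonance conditions: **$E_2$ is nondegenerate, and $2E_2-E_1$ is not an eigenvalue of $H_0$.** Quasibound resonances at the latter energy are allowed.

Below, $C$ and $c_0$ denote positive constants independent of $d$, and states are compared up to a global phase. We use two elementary estimates.

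First, if $(i\partial_t-H)\Psi=\mathcal R$, the exact solution with the same initial value differs from $\Psi$ by at most $\int\|\mathcal R\|dt$.

Second, define a speed by $v^2=2\langle H(0)-\inf V\rangle$. Then $\|p_z\psi\|\le v$ and $d(v^2)/dt=2F\langle p_z\rangle$. Together with $i[H,z]=p_z$, this gives

$$
|\dot v|\le|F|,\qquad \Big|\frac{d}{dt}\|(z-z_*)\psi\|\Big|\le v \tag{3}
$$

for any fixed $z_*$, with or without the barrier.

### B. Donor and interface ground states

Cutting off $\phi_1$ near the barrier gives a trial state of energy $E_1+o(1)$. Since $E_1$ is simple and isolated, $\psi_D\to\phi_1$ as $d\to\infty$.

For the interface state we allow $2|E_1|/d\le F_f\le F_m$. Let $\mathcal A(y)$ be the normalized Airy ground state of $-\frac12\partial_y^2+y$ on $y>0$, with energy $e_0$. Put $\ell_f=F_f^{-1/3}$. Then

$$
\|\psi_I-\chi\,\ell_f^{-1/2}\mathcal A(x/\ell_f)\|\to0. \tag{4}
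$$

To see this, note that the second state in (4) is the ground state of $H_A=\frac12p_z^2+h+F_fx$, whose gap is at least $c_0\ell_f^{-2}$. As a trial state for $H_A+V$, it has energy at most $e_0\ell_f^{-2}+C/d$.

Take a smooth partition $j_1^2+j_2^2=1$, with $j_1$ supported in $x<0.8d$ and $j_2$ in $x>0.7d$. Using $|V|\le C/d$ on the first region and $H_0\ge E_1$ on the second,

$$
\langle\psi|H_A+V|\psi\rangle\ge\langle j_1\psi|H_A|j_1\psi\rangle+0.2F_fd\,\|j_2\psi\|^2-C/d .
$$

Since $F_fd\gg\ell_f^{-2}$, the weight of $\psi_I$ outside the Airy state is $O(\ell_f^2/d)$, which tends to zero.

### C. Outgoing waves

Write $R(\zeta)=(H_0-\zeta)^{-1}$ and $K=(1+z^2)^{-1/2}$. Call a real energy $\nu$ *regular* if $KR(\zeta)K$ converges in norm as $\zeta\to\nu$ nontangentially from above.

The Birman–Entina theorem [13] states that $GR(\zeta)G^\dagger$ has such limits at almost every $\nu$ whenever $G$ is Hilbert–Schmidt. For $\zeta_*$ below the spectrum, $G=KR(\zeta_*)$ qualifies, because $K\in L^2(dz)$ and $\sum_n\int dp\,(1+p^2+n\omega_c)^{-2}<\infty$. Two uses of the resolvent identity then show that almost every energy is regular.

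With $V'=\partial_zV$, define

$$
w_n=V'\phi_n=(H_0-E_n)^2z\phi_n,\qquad u_n=R(E+i0)w_n,\qquad n=1,2. \tag{5}
$$

Thus $u_1$ is odd and $u_2$ is even. We need the following property.

*For almost every $E=k^2/2$ in $(0,\omega_c)$, as $z\to+\infty$,*

$$
u_n=M_n\chi e^{iS(z)}+o(1),\qquad \partial_zu_n=iku_n+o(1),\qquad M_n\ne0, \tag{6}
$$

*where $S=kz+k^{-1}\ln z$ and errors are measured in the transverse norm $\|\cdot\|_\perp$.*

*Asymptotic form.* Fix $n$ and write $E_n=-\kappa^2/2$. Let $k$ range over

$$
\Omega=\{0\le{\rm Re}\,k\le k_1,\ \ 0\le{\rm Im}\,k\le\kappa,\ \ |k|\ge k_0\},
$$

with $k_1^2<2\omega_c$ and $k_0>0$ small. Work on $z\ge z_0$, with $z_0$ large. The functions $e_\pm=(k/S')^{1/2}e^{\pm iS}$ have Wronskian $2ik$. They solve a common equation $-\frac12e''-e/z-\frac12k^2e=q\,e$, with $q=O(z^{-2})$. The weight $m=|e^{iS}|$ satisfies $-{\rm Im}\,k\le m'/m\le0$.

Suppose ${\rm Im}\,k>0$, $u\in L^2$, $(H_0-k^2/2)u=w$ and $\int^\infty\|w\|_\perp m^{-1}dz<\infty$. Let $\theta$ rise smoothly from 0 at $z_0$ to 1 at $z_0+1$. Then $\varphi=\theta u$ has the source $j=\theta w-\theta'u'-\frac12\theta''u$. Let a subscript 0 denote the component along $\chi$, and let $Q$ project on the other Landau levels. Variation of constants gives

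$$
\begin{aligned}
\varphi_0(z)&=\frac ik\int_{z_0}^\infty e_+(z_>)e_-(z_<)\,(j_0-J\varphi)(z')\,dz',\\
Q\varphi(z)&=\int_{z_0}^\infty\Lambda^{-1}e^{-\Lambda|z-z'|}\,Q(j-V\varphi)(z')\,dz'.
\end{aligned} \tag{7}
$$

Here $\Lambda=(2h-k^2)^{1/2}$ and $J\varphi=\langle(V+1/z)\chi|\varphi\rangle_\perp+q\varphi_0$.

We have $\|J\|\le Cz^{-2}$ and $|V|\le1/z$. The first kernel is bounded both by $C$ and by $Cm(z)/m(z')$. On the range of $Q$, ${\rm Re}\,\Lambda\ge{\rm Im}\,k+2c_0$ uniformly in $\Omega$. Hence (7) is a contraction, with constant $C/z_0$, for both $\sup\|\varphi\|_\perp$ and $\sup\|\varphi\|_\perp/m$. Its unique bounded solution therefore has finite weighted norm. Dominated convergence in (7) and its derivative gives $\varphi=M\chi e_++o(m)$ and $\varphi'=ik\varphi+o(m)$, where

$$
M=\frac ik\int e_-(j_0-J\varphi)\,dz,\qquad
\Big|M-\frac ik\int e_-j_0\,dz\Big|\le\frac C{z_0}\int\frac{\|j\|_\perp}{m}dz. \tag{8}
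$$

Taking $w=0$ and $k=i\kappa$ shows that $\phi_n$ decays like $m$ or faster. Thus $w_n$ and $z\phi_n$ are admissible sources for ${\rm Im}\,k<\kappa$. For these sources the iteration series makes $M(k)$ analytic inside $\Omega$.

At a regular energy, $u$ converges locally. So does $u'$, by the local energy inequality. The series then passes to the real axis term by term, which proves the asymptotic form in (6).

*Tail of the bound state.* The amplitude $M$ of $\phi_n$ itself is nonzero. Otherwise, subtracting $Me_+$ replaces the first line of (7) by an integral over $z'>z$, with kernel $(i/k)[e_-(z)e_+(z')-e_+(z)e_-(z')]$. The resulting system is a contraction for both weights $m$ and $me^{-c_0z}$. This forces $\|\phi_n\|_\perp=o(e^{-\kappa z})$.

However, $\varphi_0=\langle\chi|\phi_n\rangle_\perp$ is positive and satisfies $\varphi_0''\le\kappa^2\varphi_0$ at large $z$, since $V<0$ there. The maximum principle bounds it below by a positive multiple of $e^{-\kappa z}$, a contradiction.

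*Nonvanishing of $M_n$.* Take $w=z\phi_n$ and $k=i\beta$, with $\beta\uparrow\kappa$. The resolvent stays bounded in the parity sector of $w$, since $E_n$ is simple and isolated. The terms of $j$ near $z_0$ therefore stay bounded.

By the preceding paragraph, $\int\|j\|_\perp m^{-1}dz$ diverges, and $\int e_-j_0\,dz$ is asymptotic to it. For large $z_0$, Eq. (8) gives $|M(i\beta)|\to\infty$. Thus $M$ is not identically zero.

By the Lusin–Privalov theorem [14], a nonzero analytic function cannot have nontangential limit zero on a boundary set of positive measure. Hence $M(k)\ne0$ for almost every real $k\in(k_0,k_1)$. Finally, (5) shows that $R(\zeta)w_n$ and $(\zeta-E_n)^2R(\zeta)z\phi_n$ differ by a square-integrable function. So $M_n=(E-E_n)^2M$. Letting $k_0\to0$ and $k_1^2\to2\omega_c$ completes the proof of (6).

Green's identity on $|z|<Z$, with $Z\to\infty$, also gives the flux relation

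$$
{\rm Im}\langle w_n|u_n\rangle=k|M_n|^2. \tag{9}
$$

## III. Donors under a time-dependent uniform field

### A. Launch

A single frequency ionizes a donor equally in both directions. Kurizki, Shapiro and Brumer [15] showed that interference between the ionization of two donor levels can steer the photocurrent. We combine their idea with emission shaping of the kind used for photons by Cirac *et al.* [16], and prove the following.

*Let $g$ be a normalized smooth function of compact support in $(0,\infty)$, and let $\varepsilon>0$. There are a constant $\tau_0$ and waveforms of duration $\tau_0L$ and amplitude $O(L^{-1/2})$ that, in the bulk and for all large $L$, carry $\phi_1$ to within $\varepsilon$ of*

$$
\chi(\rho)\,L^{-1/2}g(z/L)\,e^{ikz}. \tag{10}
$$

*The wave number $k$ does not depend on $g$ or $\varepsilon$.*

Put $\omega_j=E-E_j$ for $j=1,2$, and $\omega_3=E_2-E_1$. Choose $E=k^2/2$ in $(0,\min\{\omega_c,\omega_3\})$ such that:

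- Eq. (6) holds;
- the energies $E_n\pm\omega_j$ are regular;
- the energies $E_n\pm(\omega_j+\omega_{j'})$ are not eigenvalues.

Here $n,j,j'\in\{1,2\}$. Almost every $E$ in the interval qualifies.

With $\lambda=L^{-1/2}$ and $\tau=t/L$, take $F=\ddot\alpha$, where

$$
\alpha=\lambda\alpha_1+\lambda^2\alpha_2,\qquad
\alpha_1=\sum_{j=1}^2f_j(\tau)e^{-i\omega_jt}+{\rm c.c.},\qquad
\alpha_2=f_3(\tau)e^{-i\omega_3t}+{\rm c.c.} \tag{11}
$$

The envelopes will be smooth, with compact support in $(0,\tau_0)$. In the frame moving with $\alpha$ [17], the Hamiltonian is $H_0+W$, with $W=V(\rho,z+\alpha)-V(\rho,z)$. The two frames agree before and after the pulse. We have $\|W\|=O(\lambda)$ and $|W-\lambda\alpha_1V'|\le C\lambda^2K$.

*First-order waves.* Let $\xi$ solve $(i\partial_t-H_0)\xi=\lambda c(\tau)e^{-i\nu t}w_n$ with $\xi(0)=0$. Here $\nu$ is regular and $c$ is an envelope of the kind just described. Write $c(\tau)=\int\hat c(\sigma)e^{(1-i\sigma)\tau}d\sigma$, with $\hat c$ rapidly decreasing. Then, exactly,

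$$
\xi=-\lambda\int\hat c(\sigma)e^{-i\zeta_\sigma t}R(\zeta_\sigma)w_n\,d\sigma,\qquad \zeta_\sigma=\nu+\frac{\sigma+i}{L}.
$$

Regularity gives $\|R(\zeta_0)K\|^2=L\|{\rm Im}\,KR(\zeta_0)K\|\le CL$. The resolvent identity then gives $\|R(\zeta_\sigma)K\|\le C(1+|\sigma|)\sqrt L$ and $\|KR(\zeta_\sigma)K\|\le C(1+|\sigma|)^2$. By dominated convergence, uniformly during the pulse,

$$
\|\xi\|=O(1),\qquad K\xi=-\lambda c(\tau)e^{-i\nu t}KR(\nu+i0)w_n+o(\lambda). \tag{12}
$$

At the end of the pulse, $(H_0-\nu)\xi$ equals $i/L$ times the wave driven by $c'$. Waves with different $\nu$ are therefore asymptotically orthogonal.

For $\nu=E$ we also obtain the shape of the wave. With $\tilde z=(1+z^2)^{1/2}$,

$$
\big\|\xi+\lambda\,c\big(\tau-\tilde z/kL\big)\,e^{-iEt}u_n\big\|\to0. \tag{13}
$$

Indeed, inserting this expression in the equation for $\xi$ leaves three residuals:

- The retardation of $c$ in the source contributes $O(\lambda/L)$.
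- The term containing $\partial_z^2c$ contributes $O(\lambda/L)$.
- The term $(\lambda c'/kL)(\tilde z'\partial_zu_n-iku_n)$ is supported on a length $O(L)$, so it has norm $o(1/L)$ by (6).

Their integral over the pulse tends to zero.

*Slow amplitudes.* Let $\psi_0=\sum_na_n(\tau)e^{-iE_nt}\phi_n$. Let $\Xi$ be the sum of the eight waves driven by $\lambda\alpha_1V'\psi_0$. By (12), the residual of $\psi_0+\Xi$ is $o(\lambda^2)$ plus a finite sum of terms $\lambda^2c(\tau)e^{-i\nu t}b$, with fixed vectors $b$.

Such a term has vanishing effect if $b\perp\ker(H_0-\nu)$. To prove this, approximate $b$ in norm by $(H_0-\nu)\tilde b$. If $\tilde U$ is the propagator of $H_0+W$, then

$$
\partial_t\big(\tilde U^\dagger e^{-i\nu t}\tilde b\big)=i\tilde U^\dagger e^{-i\nu t}(H_0-\nu+W)\tilde b .
$$

Integration by parts gives $\lambda^2\int\tilde U^\dagger c\,e^{-i\nu t}(H_0-\nu)\tilde b\,dt=O(\lambda)$. The approximation error contributes at most a constant times its norm, and can be made arbitrarily small.

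The frequencies that occur are $E_n\pm(\omega_j+\omega_{j'})$, $E_n\pm\omega_3$ and $E_n$. By our choice of $E$ and the nonresonance conditions, only $E_1$ and $E_2$ are eigenvalues, and both are simple. The terms proportional to $f_1f_2^*$ or its conjugate have the wrong parity to couple $\phi_1$ and $\phi_2$. Hence $\psi_0+\Xi$ is within $o(1)$ of an exact solution, provided

$$
\begin{aligned}
ia_1'&=(\Sigma_{11}|f_1|^2+\Sigma_{12}|f_2|^2)a_1+\mu f_3^*a_2,\\
ia_2'&=(\Sigma_{21}|f_1|^2+\Sigma_{22}|f_2|^2)a_2+\mu f_3a_1.
\end{aligned} \tag{14}
$$

Here $\mu=\langle\phi_2|V'|\phi_1\rangle=\omega_3^2\langle\phi_2|z|\phi_1\rangle>0$, and

$$
\Sigma_{nj}=\langle\phi_n|V''|\phi_n\rangle-\sum_\pm\langle w_n|R(E_n\pm\omega_j+i0)|w_n\rangle .
$$

The decay coefficients $\gamma_{nj}=-2\,{\rm Im}\,\Sigma_{nj}$ are nonnegative. Equation (9) gives $\gamma_{nn}=2k|M_n|^2$. Also $\gamma_{12}=0$, because $E_1+\omega_2<0$. The coefficient $\gamma_{21}$ describes unwanted ionization at a higher energy.

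*Choice of envelopes.* Fix a small $\varepsilon_1>0$. Define $G$ by

$$
G(\tau_0-y/k)=\sqrt{1-\varepsilon_1}\;g(y)\,y^{-i/k},
$$

with $\tau_0$ large enough that $G$ is supported in $(0,\tau_0)$. For a small constant $\delta>0$, set $a_2\equiv\delta$, $a_1(0)=1$, and

$$
f_1=-\frac{G}{2M_1a_1},\qquad f_2=-\frac{G}{2M_2\delta},\qquad
f_3=-\frac{\delta\,(\Sigma_{21}|f_1|^2+\Sigma_{22}|f_2|^2)}{\mu a_1}. \tag{15}
$$

The second line of (14) now holds identically. The first is an ordinary differential equation for $a_1$, and it implies

$$
\frac{d|a_1|^2}{d\tau}=-k|G|^2\Big(1+\frac{\gamma_{21}\delta^2}{4k|M_1|^2|a_1|^2}\Big).
$$

Since $k\int|G|^2d\tau=1-\varepsilon_1$, we have $|a_1|^2\ge\varepsilon_1/2$ throughout when $\delta$ is small enough. The envelopes (15) are therefore smooth and independent of $L$.

By (6) and (13), the odd and even waves at energy $E$ cancel for $z<0$. For $z>0$ they add to $\sqrt{1-\varepsilon_1}$ times the packet (10), up to $o(1)$. The other waves and $\psi_0$ are asymptotically orthogonal to this packet.

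Starting from $\phi_1$ rather than $\phi_1+\delta\phi_2$ changes the final state by $\delta$. Its overlap with (10) is thus at least $\sqrt{1-\varepsilon_1}-\delta-o(1)$, which proves the claim.

*Effect of the barrier.* Multiply the bulk solution by a cutoff on the scale $d$ that equals one for $z<d/2$ and vanishes near $z=d$. Equation (3) gives $\|p_z\psi\|=O(\sqrt L)$, so the integrated residual is $O(L^{3/2}/d)$. We always take $L=O(\sqrt d)$, and this error vanishes.

### B. Capture

At the interface we use a scaling solution of the type found by Berry and Klein [18]. For small $\eta>0$, set $\ell(t)=\eta L-t/L$ and $F=\ell^{-3}$. Because $\ddot\ell=0$,

$$
\Psi=\chi\,\ell^{-1/2}\mathcal A(x/\ell)\,
\exp\Big[\frac{i\dot\ell x^2}{2\ell}-ie_0\int_0^t\frac{dt'}{\ell^2}\Big] \tag{16}
$$

solves the equation with Hamiltonian $\frac12p_z^2+h+Fx$ exactly, including the boundary condition.

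We stop at $\ell=\ell_f$, after a time less than $\eta L^2$. If $\ell_f=o(L)$, the remaining quadratic phase is negligible, and (4) identifies the final state with $\psi_I$.

The donor potential has little effect. For $x\le d/2$ we have $|V+1/d|\le C(\rho^2/d^3+x/d^2)$, and the norm of $\Psi$ on $x>d/2$ is $O(L^6/d^6)$. The integrated residual is $O(L^3/d^2)$, which tends to zero.

The initial state required by (16) is $\chi L^{-1/2}g_\eta((z-d)/L)$, where

$$
g_\eta(y)=\eta^{-1/2}\mathcal A(-y/\eta)\,e^{-iy^2/2\eta},\qquad y<0. \tag{17}
$$

This profile is independent of $L$.

### C. Flight

Choose a normalized smooth $g_b$, compactly supported in $y<0$ and within $\varepsilon$ of $g_\eta$. Choose a normalized smooth $g_a$ of compact support within $\varepsilon$ of $e^{ip_y^2/2}g_b$. Launch the profile $g(y)=g_a(y-N)$, with $N$ so large that $g_a$ is supported in $|y|<N/2$.

Now apply $F=\ddot Z$ for a time $L^2$, where

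$$
\begin{gathered}
Z(0)=NL,\qquad \dot Z(0)=k,\qquad Z(L^2)=d,\qquad \dot Z(L^2)=0,\\
\dot Z\ge0\ \text{ always},\qquad \dot Z\ge k/2\ \text{ for }t\le L^2-L .
\end{gathered} \tag{18}
$$

Put $s=t/L^2$. Define $\Phi_s=e^{-isp_y^2/2}g_a$ for $s\le\frac12$, and $\Phi_s=e^{i(1-s)p_y^2/2}g_b$ for $s>\frac12$. The jump at $s=\frac12$ is at most $\varepsilon$. For a suitable phase $\vartheta(t)$,

$$
\Psi=\chi\,L^{-1/2}\,\Phi_s\Big(\frac{z-Z}{L}\Big)\,e^{i\dot Zz+i\vartheta} \tag{19}
$$

is otherwise an exact solution, provided the barrier is removed and $V$ is replaced by $-1/Z(t)$. We restore each in turn.

*Donor potential.* Equation (18) gives $Z\ge NL+kt/4$. On $|z-Z|\le Z/2$, the residual $(V+1/Z)\Psi$ has norm at most $CL/Z^2$.

The complementary region corresponds to $|y|>Z/2L$, which lies outside the support of $g_a$. Since $\Phi_s-g_a=O(s)$ in every Schwartz seminorm, the residual there is at most $Cs(L/Z)^3$. The total is

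$$
C\int_0^\infty\Big[\frac{L}{(NL+kt/4)^2}+\frac{Lt}{(NL+kt/4)^3}\Big]dt\le\frac CN, \tag{20}
$$

with $C$ independent of $N$.

*Barrier.* Multiply $\Psi$ by a smooth function of $(z-d)/L$ that vanishes near zero and equals one up to the right edge of the support of $g_b$. This leaves the initial and final packets unchanged.

Let $D=d-Z\ge0$. Where the cutoff varies, $g_b((z-Z)/L)$ vanishes. The norms of $\Phi_s$ and $\partial_y\Phi_s$ in that region are therefore at most $C(1-s)(1+D/L)^{-3}$. Equation (18) implies $1-s\le C(1+D/L)/L$, so the new residual is bounded by

$$
\frac CL\Big(\frac{\dot Z}{L}+\frac1{L^2}\Big)\Big(1+\frac DL\Big)^{-2}.
$$

Since $\dot Z\,dt=-dD$, its time integral is $O(1/L)$. The flight thus delivers the profile $g_b$ to the interface, at rest.

## IV. Switching times

### A. Lower bound for any waveform

Let $\psi_+$ be $\psi_D$ evolved forward to time $T/2$, and let $\psi_-$ be $\psi_I$ evolved backward to the same time. Their overlap has modulus $\sqrt P$, where $P$ is the fidelity of the waveform. Since $z+x=d$,

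$$
d\sqrt P\le\|z\psi_+\|+\|x\psi_-\|.
$$

Let $v_D$ and $v_I$ be the speeds of the two ground states. Applying (3) to each half of the evolution gives

$$
d\sqrt P\le\frac{F_mT^2}{4}+\frac{(v_D+v_I)T}{2}+\|z\psi_D\|+\|x\psi_I\|. \tag{21}
$$

This holds at every depth.

For fixed $F_f$, the variational principle bounds the speeds uniformly in $d$. The two lengths are also bounded. This follows from the eigenfunction identity $\langle f\psi|(H-\mathcal E)|f\psi\rangle=\frac12\|f'\psi\|^2$, where $\mathcal E$ is the eigenvalue. For $\psi_I$ take $f=x$, and for $\psi_D$ take $f=\max(|z|-z_0,0)$ with $z_0$ large. Equation (21) now gives the first inequality in (1).

### B. Attaining the bound

The three stages of Sec. III have

$$
T\le\tau_0L+(1+\eta)L^2,\qquad \text{error}\le3\varepsilon+C/N+o(1). \tag{22}
$$

The parameters are fixed in this order: $\eta$ and $\varepsilon$, then $g_b$ and $g_a$, then $N$, then the launch envelopes. Only after that does $d$ tend to infinity.

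Choose $L^2=T_{\rm cl}$ and

$$
\dot Z=k\Big(1-\frac t{L^2}\Big)+F_*\min(t,L^2-t),\qquad
F_*=F_m\Big(1-\frac{NL}{d}\Big)-\frac{2k}{L^2}. \tag{23}
$$

For large $d$ this satisfies (18), with $|\ddot Z|\le F_*+k/L^2\le F_m$. The launch force tends to zero, and the capture force never exceeds $F_f$.

Since $\eta$, $\varepsilon$ and $1/N$ are arbitrarily small, the last inequality in (1) follows. Letting them decrease slowly with $d$ gives waveforms for which $P\to1$ and $T/T_{\rm cl}\to1$ together.

### C. Weak fields

Along (23) the kinetic energy reaches about $F_md/2$, which eventually exceeds the parabolic range of a real band. A slower waveform avoids this. Take

$$
\dot Z=k\min\Big\{1,\frac{L^2-t}{L}\Big\},\qquad NL+kL^2-\frac{kL}{2}=d,\qquad F_f=\frac{2|E_1|}{d}.
$$

The electron coasts at its launch speed and is then braked gently. The final force is asymptotically twice the critical value, as in the complete ionization considered in Ref. 4.

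Here $L\sim\sqrt{d/k}$ and $\ell_f=O(d^{1/3})=o(L)$, so all the preceding estimates apply. Any fixed fidelity $P<1$ is reached with

$$
T\le(1+\eta+o(1))\,\frac dk,\qquad \max_t|F(t)|=O(d^{-1/4}). \tag{24}
$$

The kinetic energy of the packet's center-of-mass motion stays below one cyclotron quantum during the flight.

### D. Role of the magnetic field

For $B=0$ and fixed $F_f$, the interface state is laterally broad, and a uniform field cannot create it quickly. Indeed,

$$
-\frac{C(1+x^2)}{d^2}\le V+\frac1d\le\frac{\rho^2}{2d^3}+\frac{Cx^2}{d^2}.
$$

An Airy function times a Gaussian of width $d^{3/4}$ has energy at most $e_0\ell_f^{-2}-1/d+Cd^{-3/2}$ in $H_A+V$. The lower bound on $V$, together with $\|x\psi_I\|\le C$, then gives $\|p_\perp\psi_I\|\le Cd^{-3/4}$.

Evolve $\psi_I$ backward with $V$ omitted. This conserves $\|p_\perp\psi\|$ for any waveform. For $0<a<1$, we have $(1+\rho)^{-1}\in L^{2/a}(\mathbb R^2)$. The Hölder and planar Gagliardo–Nirenberg inequalities give, for normalized $\psi$,

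$$
\|(1+\rho)^{-1}\psi\|\le C_a\|p_\perp\psi\|^a .
$$

Up to a constant, this bounds both the omitted term $\|V\psi\|$ and the overlap with $\psi_D$. Hence

$$
\sqrt P\le C_a(1+T)\,d^{-3a/4}. \tag{25}
$$

At $B=0$, transfer with fixed fidelity therefore takes longer than $d^\gamma$ for every $\gamma<3/4$, however strong the electric field.

## V. Summary and Conclusions

We have shown that the exponentially small anticrossing gap does not set the time for coherent donor ionization. In the model (2), under the stated nonresonance conditions, the optimal high-fidelity switching time is asymptotically $2(m_ld/F_m)^{1/2}$. Fields that vanish with depth still achieve a time linear in $d$. The magnetic field, which spin qubits already require, confines the emitted electron to one channel. Equation (25) shows that the square-root law fails without it.

The construction has two further properties useful for an A-gate. First, the Hamiltonian (2) is real, so the reversed waveform $F(T-t)$ returns the electron to the donor with the same fidelity. Second, a depth error $o(L)$ displaces the arriving packet by a vanishing fraction of its width. The same waveform then works without atomic-scale knowledge of the donor position.

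The upper bounds are asymptotic. We have not estimated the depth at which they overtake an adiabatic ramp, and they do not predict a switching time for a donor at 10 nm. The launch requires phase-locked fields at frequencies of order $|E_1|/\hbar$, in the terahertz range. The model omits the transverse valleys, interface valley mixing, image charges and phonons. Including these effects, and optimizing the three stages at finite depth, are the next steps toward a device estimate.
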